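\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\nabla}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Asymptotically flat M2--M5 intersections]{Existence and nonexistence of asymptotically flat M2--M5 intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quarter-BPS intersections of M2-branes and M5-branes in eleven-dimensional supergravity are governed by a nonconcave fully nonlinear equation, the maze equation. We determine exactly which configurations of semi-infinite M2-branes, ending at finitely many points on a common family of M5-branes, are sources of asymptotically flat solutions. The criterion is a sharp convexity inequality for the M2 charge as a function of the M5 charge. It holds for the known near-brane ``mohawk'' profiles, and it fails for a thin harmonic spike, contrary to the prediction of perturbation theory. We also show that the corresponding equation for a string ending on a D3-brane has no localized asymptotically flat solution.
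\end{abstract}

\maketitle

\section{Introduction}

Given a smooth function $K$ of $(z,u,v)\in\R\times\R^4\times\R^4$, the \emph{maze equation} is
\begin{equation}\label{maze}
K_{zz}\,\Delta_uK-|\N_uK_z|^2+\Delta_vK=0 .
\end{equation}
A solution is \emph{admissible} if $A:=K_{zz}$ and $W:=-\Delta_vK$ are positive. It then defines a metric
\[
A^{1/3}W^{-2/3}\Big(-dt^2+dy^2+A^{-1}(A\,dz+\N_uK_z\cdot du)^2+A^{-1}W|du|^2+W|dv|^2\Big),
\]
which, together with a three-form built from $K$, is a quarter-BPS background of eleven-dimensional supergravity \cite{Lu}, \cite[\S2]{BHTW} (our $K$ is $-G_0$ in \cite{BHTW}). Minkowski space corresponds to $K_0=\frac12z^2+\frac18|u|^2-\frac18|v|^2$.

These backgrounds describe M2-branes along $(t,y,z)$ ending on M5-branes along $(t,y,u)$. When gravity is ignored, the M2-branes pull the M5-branes into a spike, the graph of a harmonic function of $u$ with poles \cite{CM,HLW}. The search for the gravitational field of such a spike goes back to \cite{GKMT,Ho}. Lunin \cite[\S\S4.5, 5.1]{Lu} argued by perturbation theory that the sources always determine exactly one solution. Bena--Houppe--Toulikas--Warner \cite[\S\S2.2, 6]{BHTW} share this expectation, while noting the lack of a rigorous proof and of a solution for even a single spike. The known spike solutions \cite{BDEK,BCTW} are near-brane limits and are not asymptotically flat (see \cite{Sc} for further scaling solutions). In the other direction, Marolf--Peet \cite{MP} found that some brane systems delocalize, and Gomberoff--Kastor--Marolf--Traschen \cite{GKMT} found a breakdown of perturbation theory for several intersections with at least four transverse dimensions.

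In this paper we solve the existence problem for semi-infinite M2-branes, with no symmetry assumed in $u$ and no smallness assumed of the charges. To describe the sources, write $x=(z,u)$ and $s=|v|^{-2}$. Fix a finite set $\Sigma=\{u_1,\dots,u_n\}\subset\R^4$ and let $r_j=|u-u_j|^{-2}$.

\begin{defn}\label{def:profile}
A \emph{profile} consists of $N>0$ and convex Lipschitz functions $g_0,\dots,g_n$ on $[0,N]$ with $\min g_j=0$ for $j\ge1$. With the convention $0\cdot\infty=0$, set
\[
h(\theta,u)=g_0(\theta)+\sum_{j=1}^n g_j(\theta)r_j,\qquad \phi(z,u)=\max_{\theta\in[0,N]}\big(\theta z-h(\theta,u)\big).
\]
An \emph{asymptotically flat solution} with this profile is a smooth admissible solution of \eqref{maze} on $\{v\ne0\}$ such that
\begin{enumerate}
\item[(a)] $K-K_0-Nsz_+$ is bounded on $\{|v|\ge\delta\}$ for each $\delta>0$, and tends to zero uniformly in $x$ as $|v|\to\infty$;
\item[(b)] $K(x,v)/s\to\phi(x)$ as $v\to0$, for each $x$ with $u\notin\Sigma$.
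\end{enumerate}
\end{defn}

Here $N$ is the total M5 charge, and $\theta$ labels the M5-branes. The brane with label $\theta$ is the harmonic graph $z=\partial_\theta h(\theta,u)$ in $\{v=0\}$, and $g_j(\theta)$ is the M2 charge at $u_j$ just above it. The condition $\min g_j=0$ says that no M2-brane passes through all of the M5-branes. We call $\theta_*\in[0,N]$ a \emph{gap} if it is an endpoint, or if each of $g_1,\dots,g_n$ either vanishes or has a corner at $\theta_*$. The corresponding \emph{chamber} $\Omega_{\theta_*}$ is the interior of $\{x:\phi(x)=\theta_*z-h(\theta_*,u)\}$, a region free of M5-branes.

\begin{thm}\label{thm:main}
A profile admits an asymptotically flat solution if and only if
\begin{equation}\label{excl}
g_j''\ge1\ \text{ on }\{g_j>0\},\qquad j=1,\dots,n,
\end{equation}
in the sense of distributions. When \eqref{excl} holds, the solution can be chosen so that
\begin{enumerate}
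\item the coefficients of the metric are those of Minkowski space up to $O(|v|^{-3})$ as $|v|\to\infty$, uniformly in $x$;
\item for each gap $\theta_*$, the function $K-s\phi$ extends across $\Omega_{\theta_*}\times\{0\}$ as a smooth admissible solution.
\end{enumerate}
\end{thm}

Over a chamber, $K$ and $K-s\phi$ define the same metric, so (2) says that the geometry is smooth there. The choices $g_0=0$ and $g_j=a_j\theta$ or $g_j=a_j\theta+\frac12\theta^2$ give the following.

\begin{cor}
Let $a_1,\dots,a_n>0$. No asymptotically flat solution has its M5-branes on the single graph $z=\sum a_jr_j$. There is one whose M5-branes fill the region
\[
v=0,\qquad \sum a_jr_j\le z\le\sum(a_j+N)r_j,
\]
and whose metric is smooth at all other points with $u\notin\Sigma$ or $v\neq0$, as well as along the lines $u=u_j$, $v=0$.
\end{cor}

\begin{rmk}
In the usual normalization of the M5 and M2 harmonic functions, $\theta=2\pi\ell_p^3\,n_5$ and $g_j=(2\pi\ell_p^3)^2n_2$, where $n_5$ and $n_2$ count branes. Thus \eqref{excl} reads $d^2n_2/dn_5^2\ge1$, which resembles an exclusion principle for the numbers of M2-branes ending on consecutive M5-branes. For the mohawks of \cite{BCTW}, equation (2.26) of that paper shows that $|u|^2z-|v|^2K_z$ is constant along each stack of M5-branes. So each stack has $g_1''=1$, and Theorem \ref{thm:main} gives an asymptotically flat solution for every mohawk profile.
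\end{rmk}

Equation \eqref{maze} also makes sense for $u\in\R^m$ and $v\in\R^k$. For $m,k\ge3$ we extend Definition \ref{def:profile} by taking $r_j=|u-u_j|^{2-m}$, $s=|v|^{2-k}$ and $K_0=\frac12z^2+\frac1{2m}|u|^2-\frac1{2k}|v|^2$. The case $(m,k)=(3,5)$ is the potential form of Lunin's equations for strings ending on D3-branes \cite[\S4]{Lu}, and the Callan--Maldacena spike \cite{CM} is $g_1=a\theta$. Here no spreading of the branes helps.

\begin{thm}\label{thm:D3}
Let $3\le m\le4\le k$ and $(m,k)\ne(4,4)$. If a profile admits an asymptotically flat solution, then $g_1=\dots=g_n=0$.
\end{thm}

The analytic difficulty is that \eqref{maze} is neither concave nor uniformly elliptic. In \S\ref{s:int} we prove interior estimates of all orders from a $C^0$ bound and a one-sided condition on the Hessian. Related estimates for twisted Monge--Amp\`ere equations are due to Streets--Warren \cite{SW}, Collins \cite{Co} and Jordan \cite{Jo}. In \S\ref{s:reg} we solve the equation with regularized sources. The issue is then whether the limit retains the prescribed source. We show in \S\ref{s:ex} that it does under \eqref{excl}, using a barrier for the Legendre transform of $K$. A barrier from the other side gives the necessity of \eqref{excl} and Theorem \ref{thm:D3} in \S\ref{s:non}. We do not prove uniqueness.

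\section{Background}

We take $m=k=4$ until \S\ref{s:non}, although the linear algebra and the Legendre transform below work for all $m,k$. Standard linear elliptic theory is used as in \cite{GT}.

\subsection{The Lorentzian cone}
The nonlinear term in \eqref{maze} is Donaldson's operator \cite{Do}. On triples $E=(A,B,\omega)\in\R\times\R\times\R^4$ consider the Lorentzian form $Q(E)=AB-|\omega|^2$, its polarization $\la\cdot,\cdot\ra$, and the cone $\Gamma=\{Q>0,\ A>0\}$. The closed cone $\bG$ is convex and self-dual, so $Q(E+X)\ge Q(E)$ for $E,X\in\bG$. For $E\in\Gamma$ and any $X$,
\begin{equation}\label{rcs}
Q(E)Q(X)\le\la E,X\ra^2,
\end{equation}
with equality only if $X$ is a multiple of $E$. Set
\[
\D f=(f_{zz},\Delta_uf,\N_uf_z),\qquad \one=\D K_0=(1,1,0),\qquad E^{ab}f_{ab}=2\la E,\D f\ra,
\]
where $a,b$ run over the $x$-directions. For $E\in\Gamma$ the symmetric matrix $E^{ab}$ is positive definite with eigenvalues at most $A+B$, and $\one^{ab}=\delta^{ab}$. If $D_x^2f\ge0$ then $\D f\in\bG$. Writing $K=K_0+U$, and $\Delta$ for the Laplacian of $\R^9$, equation \eqref{maze} becomes
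\[
Q(\D K)+\Delta_vK=\Delta U+Q(\D U)=0 .
\]

More generally, suppose $\Delta U+\chi(v)Q(\D U)=-\rho$ with $0\le\chi\le1$. Let $M=\D U$, $F=\D\rho$ and $L=\Delta+\chi M^{ab}\partial_a\partial_b$. Differentiating twice in $x$ gives a closed system for $M$:
\begin{equation}\label{sys}
\la E,LM\ra=-\chi E^{ab}\la M_a,M_b\ra-\la E,F\ra\qquad\text{for all }E .
\end{equation}
It has two families of subsolutions, in the spirit of \cite{Co} and \cite{CY} respectively.

\begin{lemma}\label{l:two}
Let $M$ solve \eqref{sys} with $F\in\bG$.
\begin{enumerate}
\item If $0<\nu\le\frac12$ and $\widetilde M=M+\nu\one\in\Gamma$, then $L\log Q(\widetilde M)\le-c|\N M|^2$, where $c>0$ is uniform for $\widetilde M$ in compact subsets of $\Gamma$.
\item If $E\in\Gamma$ and $\ell=\la E,M\ra$, then $L\ell\ge-C_E|\N_x\ell|^2-\la E,F\ra$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $L=(1-\chi\nu)\Delta_x+\Delta_v+\chi\widetilde M^{ab}\partial_a\partial_b$ and $q=Q(\widetilde M)$. By \eqref{sys} with $E=\widetilde M$, the terms involving $\widetilde M^{ab}$ cancel in $Lq$. This leaves
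\[
Lq=2\sum_ic_iQ(M_i)-2\la\widetilde M,F\ra,
\]
where $i$ runs over all nine directions and $c_i\in[\frac12,1]$. Therefore
\[
L\log q\le-\frac2{q^2}\sum_ic_i\big(2\la\widetilde M,M_i\ra^2-qQ(M_i)\big).
\]
The quadratic form in parentheses is positive definite by \eqref{rcs}, which proves (1). For (2), diagonalize $E^{ab}$ in \eqref{sys} and use $Q(M_a)\le\ell_a^2/Q(E)$.
\end{proof}

\subsection{The Legendre transform}
Suppose $K_{zz}>0$ and $K$ is superlinear in $z$. Then $K^*(p,u,v)=\max_z(pz-K)$ is smooth. Let $\D^*f=(f_{pp},\Delta_vf,\N_vf_p)$. At $p=K_z$ we have $K^*_{pp}=1/K_{zz}$ and $K^*_{ij}=-K_{ij}+K_{zi}K_{zj}/K_{zz}$ for directions $i,j$ in $(u,v)$, while $K^*_{pi}=-K_{zi}/K_{zz}$. Hence
\begin{equation}\label{dual}
\Delta_uK^*=-\frac{Q(\D K)}{K_{zz}},\qquad Q(\D^*K^*)=-\frac{\Delta_vK}{K_{zz}} .
\end{equation}
So $K^*$ solves the maze equation with $u$ and $v$ exchanged. This is the symmetry between the two kinds of M5-brane discussed in \cite[Appendix B]{BHTW}. Our barriers have the form $Z=\sigma\,\bar h(p/\sigma,u)-e(\sigma,u)$, with $\sigma$ a function of $v$. The first term is homogeneous of degree one in $(p,\sigma)$, so
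\begin{equation}\label{barrier}
Q(\D^*Z)=\frac{\bar h_{\theta\theta}}{\sigma}\big(-e_{\sigma\sigma}|\N\sigma|^2+Z_\sigma\,\Delta_v\sigma\big).
\end{equation}

\section{Interior estimates}\label{s:int}

We begin with an estimate for the system \eqref{sys}.

\begin{lemma}\label{l:grad}
Let $M\colon B_1\to\bG$ be a smooth solution of \eqref{sys} with $|M|+|\N\chi|+|F|\le\Lambda$. Then $|\N M|\le C(\Lambda)$ on $B_{1/2}$.
\end{lemma}
\begin{proof}
If not, take a sequence of counterexamples. Rescale each at a maximum point of $\mathrm{dist}(\cdot,\partial B_{3/4})|\N M|$ so that $|\N M|=1$ there and $|\N M|\le2$ on larger and larger balls. By $W^{2,p}$ and Schauder estimates, a subsequence converges in $C^1_{loc}$ to a bounded, smooth, nonconstant solution $M\colon\R^9\to\bG$ with $\chi$ constant and $F=0$.

The operator $L$ is uniformly elliptic. By the weak Harnack inequality \cite[Theorem 9.22]{GT}, any bounded subsolution $f$ tends to $\sup f$ \emph{in density}, meaning that for each $\delta>0$ the proportion of $B_R$ on which $f<\sup f-\delta$ tends to zero as $R\to\infty$.

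Let $\widetilde M=M+\frac12\one$ and $\Theta=-\log Q(\widetilde M)$. We have $L\Theta\ge c|\N M|^2$ and $|LM|\le C|\N M|^2$. So $\Theta$, and $\Theta$ plus a small multiple of any component of $M$, are subsolutions. Hence $\widetilde M$ tends in density to some $E\in\Gamma$, and $Q(\widetilde M)\ge Q(E)$ everywhere. By Lemma \ref{l:two}(2), $\exp(C\la E,\widetilde M\ra)$ is also a subsolution for large $C$, so $0<\la E,\widetilde M\ra\le Q(E)$ everywhere. The equality case of \eqref{rcs} now gives $\widetilde M\equiv E$, a contradiction.
\end{proof}

For the rest of this section, $K$ is a smooth solution of \eqref{maze} with
\begin{equation}\label{pos}
\D K=(A,B,\omega)\in\one+\bG .
\end{equation}
Let $T=A+B$. The linearized operator is $L=(\D K)^{ab}\partial_a\partial_b+\Delta_v$, and we write $|\N f|_L^2$ for its symbol applied to $df$. By \eqref{pos} the eigenvalues of $L$ lie in $[1,T]$, and
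\begin{equation}\label{WT}
\max(B,T/2)\le T-1\le W\le AB .
\end{equation}
For a coordinate direction $e$ in $x$, define
\[
S_e=K_{ee}+W^{-1}|\N_vK_e|^2 .
\]
This is modelled on the partial Legendre transform of \cite{SW}. The next lemma uses that $v$ has at most four components.

\begin{lemma}\label{l:sub}
$LS_e\ge0$.
\end{lemma}
\begin{proof}
Let $i,j$ run over the $v$-directions. For any constant directions $\alpha,\beta$ we have $LK_\alpha=0$ and $LK_{\alpha\beta}=-2\la M_\alpha,M_\beta\ra$. In particular $LW=2\sum_jQ(M_j)$. Let $\xi=W^{-1}\N_vK_e$, and at a given point rotate $v$ so that $\xi$ is parallel to the first axis. Then
\begin{align*}
LS_e&=LK_{ee}+2\xi\cdot L\N_vK_e-|\xi|^2LW+2W|\N\xi|_L^2\\
&=-2Q(M_e+M_\xi)-2|\xi|^2\sum_{j\ge2}Q(M_j)+2W|\N\xi|_L^2 .
\end{align*}
Since $W=Q(\D K)$, inequality \eqref{rcs} gives $Q(M_\alpha)\le W_\alpha^2/4W$. Next, the matrix $W\partial_j\xi_i=K_{eij}-\xi_iW_j$ has trace $-(W_e+W_\xi)$. Its skew part has squared norm $\frac12|\xi|^2\sum_{j\ge2}W_j^2$. So
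\[
2W|\N\xi|_L^2\ge\frac{(W_e+W_\xi)^2}{2W}+\frac{|\xi|^2}{W}\sum_{j\ge2}W_j^2,
\]
which absorbs both negative terms.
\end{proof}

\begin{lemma}\label{l:bern}
On any ball $B_R(y)$ whose closure lies in the domain of $K$,
\[
A(y)\le CR^{-2}\sup_{B_R(y)}K_z^2,\qquad T(y)\le CR^{-2}\sup_{B_R(y)}|\N_vK|^2,
\]
with $C$ universal.
\end{lemma}
\begin{proof}
Let $(S,f)$ be either $(S_z,K_z^2)$ or $(\sum_eS_e,|\N_vK|^2)$. In the first case $S\geq A$ and $Lf=2WS$. In the second case $S\geq T$, and by \eqref{WT}
\[
Lf\ge2|\N_v^2K|^2+2|\N_x\N_vK|^2\ge\tfrac12W^2+2W(S-T)\ge\tfrac14WS .
\]
In both cases $LS\ge0$, $WS\le4Lf$ and $|\N f|_L^2\le2fLf$.

Let $\eta$ be a standard cutoff function on $B_R(y)$, so that $|L\eta^2|+|\N\eta|_L^2\le CWR^{-2}$. Consider a maximum point of $\eta^2S+\Lambda R^{-2}f$. If $\eta>0$ there, then $\eta^2\N S=-2\eta S\N\eta-\Lambda R^{-2}\N f$, and so
\[
0\ge-C_1WS+\Lambda\big(Lf-4\eta^{-1}|\N\eta|_L|\N f|_L\big).
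\]
Taking $\Lambda=8C_1$ gives $Lf\le CWf/(\eta R)^2$, hence $\eta^2S\le CR^{-2}f$ at this point. The same inequality is trivial if $\eta=0$ there, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:int}
Let $K$ be a smooth solution of \eqref{maze} and \eqref{pos} on $B_1$. Then all derivatives of $K$ on $B_{1/2}$ are bounded in terms of $\sup_{B_1}|K|$.
\end{thm}
\begin{proof}
We shrink the ball slightly at each step. Convexity in $z$ bounds $K_z$, so Lemma \ref{l:bern} bounds $A$. On each slice $\{z=\mathrm{const}\}$ we have
\[
(W/B)\,\Delta_uK+\Delta_vK=0,
\]
and $1\le W/B\le A$ by \eqref{WT}. The Krylov--Safonov estimate \cite[Corollary 9.24]{GT} then bounds the $C^\alpha$ norm of $K$ on each slice, for some $\alpha\in(0,1)$.

Let $\beta=2(2-\alpha)/\alpha$, let $d$ be the distance to the boundary of the current ball, and let $y$ maximize $d^\beta T$. Put $R=d(y)/4$ and $\varrho=T(y)^{-1/(2-\alpha)}$. If $\varrho>R$, then $T(y)\le R^{-\beta}$. Otherwise, note that $|\Delta_vK|=W\le CT(y)$ on $B_{2R}(y)$. The gradient estimate for the Poisson equation on $v$-balls of radius $\varrho$ gives
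\[
|\N_vK|\le C\big(\varrho^{\alpha-1}+\varrho T(y)\big)\le CT(y)^{(1-\alpha)/(2-\alpha)}\quad\text{on }B_R(y).
\]
Inserting this into Lemma \ref{l:bern}, we again obtain $T(y)\le CR^{-\beta}$.

Thus $\D K$ is bounded, and it is Lipschitz by Lemma \ref{l:grad}. So $\Delta K=T-W$ is Lipschitz, and Schauder theory completes the proof.
\end{proof}

\section{Regularized sources}\label{s:reg}

Fix a profile. Choose a smooth, radially nonincreasing function $\mu_1$ on $\R^4$ of mass $4\pi^2$ which is positive exactly on $\{|v|<1\}$. For $0<\eps<1$ let $\mu=\eps^{-4}\mu_1(v/\eps)$, and let $\sigma$ be the decaying solution of $-\Delta_v\sigma=\mu$. Then $\sigma\le s$, with equality for $|v|\ge\eps$. Set $R=\max\sigma\geq\eps^{-2}$.

There is a constant $C_0\ge1$, independent of $\eps$, such that
\begin{equation}\label{sigma}
4\sigma^3\le|\N\sigma|^2+C_0\,\sigma\mu .
\end{equation}
Indeed, by scaling we may take $\eps=1$. Equality holds for $|v|\ge1$, and $\sigma\mu$ is bounded below for $|v|\le\frac12$. In between we have $\sigma\geq1$ and $|\N\sigma|=2|v|^{-3}(1-t)$, where $t=\frac12\int_{|v|}^1\mu\varrho^3d\varrho\le\mu(v)$. So $4\sigma^3-|\N\sigma|^2\le8|v|^{-6}\mu$ there.

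Let $h^R$ and $\phi^R$ be defined like $h$ and $\phi$, with $\min(r_j,R)$ in place of $r_j$. Let $\phi^0(z)=\max_\theta(\theta z-g_0(\theta))$, so that $\phi\le\phi^R\le\phi^0$ and $|\phi^0-Nz_+|\le C$. The function $\phi$ is locally bounded, since near $u_j$ we may take $\theta$ to be a zero of $g_j$. The function $\phi^R$ is Lipschitz. For each constant $E\in\Gamma$ it is a supremum of subsolutions of $E^{ab}\partial_a\partial_b$, so $\D\phi^R\in\bG$ as a distribution.

Convolve $\phi^R$ and $\phi^0$ with the same radial mollifier, of radius at most $\eps$, to get $\phi_\eps\le\phi^0_\eps$. We choose the radius so small that
\[
\phi^R\le\phi_\eps\le\phi^R+R^{-1},\qquad\phi^0_\eps\le\phi^0+R^{-1}.
\]
Finally, let $0\le\chi(v)\le1$ be a cutoff function equal to $1$ for $|v|\le1/\eps$ and to $0$ for $|v|\ge2/\eps$.

\begin{prop}\label{p:reg}
There is a smooth function $U_\eps$ on $\R^9$ such that
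\begin{equation}\label{regeq}
\Delta U_\eps+\chi Q(\D U_\eps)=-\mu\phi_\eps,\qquad \D U_\eps\in\bG,
\end{equation}
and, with $C$ independent of $\eps$,
\begin{equation}\label{C0}
\sigma\phi\le U_\eps\le\sigma\phi^0+C\sigma^{1/2}.
\end{equation}
\end{prop}

We need a maximum principle on $\R^9$. Let $b=(1+|v|^2)^{-1}$, so that $\Delta_vb=-8b^3$.

\begin{lemma}\label{l:max}
Let $L=\Delta_v+a^{ab}\partial_a\partial_b$ with $a^{ab}\ge0$ bounded. Suppose $f$ is bounded above, $\limsup_{|v|\to\infty}\sup_xf\le0$, and $Lf\ge-C|\N_xf|^2$. Then $f\le0$.
\end{lemma}
\begin{proof}
Otherwise, for small $\delta,\delta'>0$ the function $f-\delta b-\delta'\sqrt{1+|x|^2}$ has a positive maximum, attained in a fixed cylinder $\{|v|\le C\}$. At the maximum $|\N_xf|\le\delta'$, so $0\ge8\delta b^3-C\delta'$. This fails for $\delta'\ll\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reg}]
For a Lipschitz function $\varphi(x)$, let $V[\varphi]$ be the Newtonian potential of $\mu\varphi$ in $\R^9$. For fixed $v$, it is the convolution of $\varphi$ with the radial kernel $c\int\mu(v')(|x|^2+|v-v'|^2)^{-7/2}dv'$. This kernel has mass $\sigma$. Its first moment is $c'\int\mu(v')|v-v'|^{-1}dv'$, which is at most $C\sigma^{1/2}$ by the Cauchy--Schwarz inequality. Therefore $V=V[\phi_\eps]$ and $V^0=V[\phi^0_\eps]$ satisfy
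\[
\sigma\phi\le V\le V^0\le\sigma\phi^0+C\sigma^{1/2}.
\]
Moreover $\D V$ and $\D V^0$ lie in $\bG$, are $O(\sigma)$, and have bounded derivatives. Until the last step, constants may depend on $\eps$.

Let $Y$ be the space of bounded, uniformly $C^\alpha$ functions vanishing for $|v|\ge2/\eps$. Let $X$ be the space of their Newtonian potentials, normed by $\|\Delta w\|_Y$. Elements of $X$ are bounded in $C^{2,\alpha}$ and are $O(b)$. Consider the set of $t\in[0,1]$ for which there is $w\in X$ with
\[
\Delta w+t\chi Q(M)=0,\qquad M=\D(V+w)\in\bG .
\]
It contains $0$. Any elliptic solution is smooth and satisfies \eqref{sys}, with $t\chi$ in place of $\chi$ and with $F=\mu\D\phi_\eps\in\bG$. Also $M\to0$ uniformly as $|v|\to\infty$.

\emph{Openness.} For each operator $L'$ on the segment from $\Delta$ to the linearization $L$, Lemma \ref{l:max} gives $|w|\le C\|L'w\|_\infty b$ for $w\in X$. Schauder estimates then give $\|w\|_X\le C\|L'w\|_Y$. So $L\colon X\to Y$ is invertible, and for nearby $t$ there are solutions with $M+\frac14\one\in\Gamma$.

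We must check that these solutions have $M\in\bG$. Let $\nu_0$ be the infimum of those $\nu$ for which $M+\nu\one\in\Gamma$ everywhere, and suppose $\nu_0>0$. For $\nu\in(\nu_0,\frac12]$, Lemmas \ref{l:two}(1) and \ref{l:max} apply to $2\log\nu-\log Q(M+\nu\one)$ and give $Q(M+\nu\one)\ge\nu_0^2$. Since $M$ is bounded, $M+\nu\one$ stays in a fixed compact subset of $\Gamma$ as $\nu\downarrow\nu_0$. This contradicts the definition of $\nu_0$.

\emph{Closedness.} We have $L\sigma=-\mu$. So Lemmas \ref{l:two}(2) and \ref{l:max} apply to $\la\one,M\ra-C\sigma$ for large $C$, and they bound $M$ independently of $t$. By Lemma \ref{l:grad}, $\Delta w$ is then bounded in $C^1$, and we can pass to local limits.

Let $U_\eps=V+w$ at $t=1$. Since $\Delta w\le0$, we have $U_\eps\ge V$. Since $V^0$ does not depend on $u$, we have $Q(\D V^0)=0$. Hence $f=U_\eps-V^0$ satisfies
\[
\Delta f+\chi\la\D U_\eps+\D V^0,\D f\ra=\mu(\phi^0_\eps-\phi_\eps)\ge0 .
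\]
As $f\le w$, Lemma \ref{l:max} gives $U_\eps\le V^0$. This proves \eqref{C0}.
\end{proof}

\section{Existence of solutions}\label{s:ex}

In this section we assume \eqref{excl}. We write $K_\eps=K_0+U_\eps$ and $I=[-1,N+1]$, and all constants are independent of $\eps$.

\subsection{The barrier}
Let $g$ be one of $g_1,\dots,g_n$. We call an affine function $\lambda$ a \emph{strict minorant} of $g$ in each of the following cases:
\begin{itemize}
\item $\lambda=0$;
\item $\lambda<g$ on $[0,N]$;
\item $g-\lambda\ge\delta|\theta-\theta_*|$ on $[0,N]$, with equality at $\theta_*$, for some $\delta>0$ and $\theta_*\in[0,N]$.
\end{itemize}

\begin{lemma}\label{l:minor}
If $\lambda$ is a strict minorant of $g$, there are $\tau>1$ and a convex function $G\ge0$ on $I$ such that $\lambda\le G$ on $I$, $G\le g$ on $[0,N]$, and $G''=\tau$ on $\{G>0\}$.
\end{lemma}
\begin{proof}
If $\lambda$ is constant, then $\lambda\le\min g=0$ and we take $G=0$. Otherwise, after a reflection, $\lambda$ is increasing. Let $\theta_0$ be the largest zero of $g$, and let $\theta_*$ minimize $g-\lambda$. Then $\theta_*\ge\theta_0$.

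By \eqref{excl}, the function $g-\lambda-\frac12(\theta-\theta_*)^2$ is convex on $[\theta_0,N]$. It has the same value and one-sided derivatives at $\theta_*$ as $g-\lambda$, so it is at least $\delta'|\theta-\theta_*|$ for some $\delta'>0$. Hence $P=\lambda+\frac\tau2(\theta-\theta_*)^2$ satisfies $P\le g$ on $[\theta_0,N]$ for some $\tau>1$. In particular $P(\theta_0)\le0$. Take $G=0$ for $\theta\le\theta_0$ and $G=P_+$ for $\theta\ge\theta_0$.
\end{proof}

The leading term of the barrier below is the Legendre transform of a separable solution as in \cite[\S3.1]{BHTW}. The constant $1$ in \eqref{excl} is exactly what allows a lower order correction.

\begin{prop}\label{p:bar}
Let $\lambda_0\le g_0$ be affine, and let $\lambda_j$ be a strict minorant of $g_j$ for $j\ge1$. There are $\kappa\in(0,\frac12]$ and $\Lambda>0$ with the following property. If $u\notin\Sigma$, $|v|\le1$, and $z=\lambda_0'+\sum\lambda_j'r_j$ satisfies $|z|\le\sigma$, then
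\[
K_\eps(z,u,v)\le\sigma\Big(\theta z-\lambda_0(\theta)-\sum\lambda_j(\theta)r_j\Big)+\frac{|u|^2}8+\Lambda\sigma^{1-\kappa}\Big(1+\sum r_j^{1+\kappa}\Big).
\]
The first term on the right does not depend on $\theta$.
\end{prop}
\begin{proof}
Take $G_j$ and $\tau_j$ from Lemma \ref{l:minor}, and let $\tau=\min\tau_j$ and $\gamma=1+\max_{j,I}G_j$. Choose $\kappa>0$ with
\[
2C_0\kappa\le1,\qquad\tau(1-\kappa)\ge1+\kappa .
\]
On the set where $|v|\le1$ and $\theta:=p/\sigma\in I$, we have $1\le\sigma\le R$. Define there
\[
Z=\sigma\lambda_0(\theta)-\frac{|u|^2}8-\Lambda\sigma^{1-\kappa}+\sum_j\sigma r_j\Big(G_j(\theta)-\Lambda(r_j/\sigma)^\kappa\Big)_+ .
\]
The $j$-th summand vanishes near $u_j$, so $Z$ is continuous. We claim that $K_\eps^*\ge Z$ for large $\Lambda$.

\emph{Step 1: localization.} Let $d=\mathrm{dist}(\theta,[0,N])$. We have $\phi^0(\lambda_0'+y)\le-\lambda_0(0)+Ny_+$. Testing the definition of $K_\eps^*$ at $z=\lambda_0'\pm\sigma d/2$ and using \eqref{C0} gives
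\[
K_\eps^*\ge\sigma\lambda_0(\theta)-\frac{|u|^2}8-C_1\sigma^{1-\kappa}+\frac{\sigma^2d^2}4 .
\]
At a point where $K_\eps^*<Z$, let $J$ be the set of indices whose summand is positive, and let $r=\sum_{j\in J}r_j$. Then
\[
(\Lambda-C_1)\sigma^{1-\kappa}+\frac{\sigma^2d^2}4<\gamma\sigma r,\qquad r\le n(\gamma/\Lambda)^{1/\kappa}\sigma .
\]
For large $\Lambda$ these inequalities imply
\begin{equation}\label{active}
d<1,\qquad\sigma^{-\kappa}<r<\sigma .
\end{equation}
In particular $\sigma>1$, so $|v|<1$, and $r>R^{-\kappa}$, so $u$ lies in a bounded set. Thus, if the claim fails, $K_\eps^*-Z$ has a negative minimum at an interior point, and \eqref{active} holds there.

\emph{Step 2: the minimum point.} With $J$ as at that point, set
\[
\bar h=\lambda_0+\sum_{j\in J}G_jr_j,\qquad e=\Lambda\sigma^{1-\kappa}\Big(1+\sum_{j\in J}r_j^{1+\kappa}\Big),\qquad Z_J=\sigma\bar h-\frac{|u|^2}8-e .
\]
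Near the point, $Z_J$ is smooth and $Z_J\le Z$, with equality at the point. So $K_\eps^*-Z_J$ has a local minimum there, and $z:=\partial_pK_\eps^*=\bar h_\theta$.

The function $\bar h$ is convex on $I$. Also $\bar h\le h^R$ on $[0,N]$, because $r_j<\sigma\le R$ for $j\in J$. Hence $\phi^R(z,u)\le\theta z-\bar h$. We have $e_\sigma\ge2/R$ for $\Lambda\ge4$, and $-\sigma e_{\sigma\sigma}=\kappa e_\sigma$. Therefore
\[
-\partial_\sigma Z_J-\phi_\eps(z,u)=\theta z-\bar h+e_\sigma-\phi_\eps(z,u)\ge\tfrac12e_\sigma\ge-C_0\sigma e_{\sigma\sigma}.
\]
Let $E=(0,\mu\phi_\eps(z,u),0)$. By \eqref{barrier}, \eqref{sigma} and $\bar h_{\theta\theta}\ge\tau r$,
\begin{align*}
Q(\D^*Z_J-E)&=\frac{\bar h_{\theta\theta}}\sigma\Big(-e_{\sigma\sigma}|\N\sigma|^2+\mu\big(-\partial_\sigma Z_J-\phi_\eps\big)\Big)\\
&\ge-4\tau r\sigma^2e_{\sigma\sigma}=4\tau\kappa(1-\kappa)\Lambda\sigma^{1-\kappa}\,r\Big(1+\sum_{j\in J}r_j^{1+\kappa}\Big).
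\end{align*}
In particular $\D^*Z_J-E\in\Gamma$. On the other hand,
\[
\Delta_uZ_J=-1-4\kappa(1+\kappa)\Lambda\sigma^{1-\kappa}\sum_{j\in J}r_j^{2+\kappa}.
\]
By the choice of $\kappa$ and \eqref{active}, for large $\Lambda$,
\[
\Delta_uZ_J+Q(\D^*Z_J-E)\ge4\kappa\Lambda\sigma^{1-\kappa}r-1\ge4\kappa\Lambda-1>0 .
\]
Since $D^2K_\eps^*\ge D^2Z_J$ at the point, also $\Delta_uK_\eps^*+Q(\D^*K_\eps^*-E)>0$. But by \eqref{dual} and \eqref{regeq} this quantity equals
\[
-\frac{Q(\D K_\eps)+\Delta_vK_\eps+\mu\phi_\eps}{\partial_z^2K_\eps}=-\frac{(1-\chi)Q(\D U_\eps)}{\partial_z^2K_\eps}\le0 .
\]
This contradiction proves the claim.

\emph{Step 3: conclusion.} The function $U_\eps$ is convex in $z$, so the upper bound in \eqref{C0} forces $0\le\partial_zU_\eps\le N\sigma$. Thus $p=\partial_zK_\eps$ lies in $\sigma I$ when $|z|\le\sigma$. Now $K_\eps=pz-K_\eps^*\le pz-Z$, and $G_j\ge\lambda_j$ on $I$.
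\end{proof}

\subsection{Estimates in a chamber}
Fix a gap $\theta_*$. On $\Omega=\Omega_{\theta_*}$ the function $\phi=\theta_*z-h(\theta_*,u)$ is smooth and satisfies $\D\phi=0$. On any compact subset of $\Omega$ we have $\phi^R=\phi$ for small $\eps$. This is clear where all $r_j\le R$, and on the remaining small balls it follows from the maximum principle in $u$. Since $\phi$ is harmonic, also $\phi_\eps=\phi$ on compact subsets for small $\eps$. Therefore
\[
\widehat K_\eps=K_\eps-\sigma\phi\ge K_0
\]
is a smooth solution of \eqref{maze} and \eqref{pos} over such a set for all $|v|\le1$, including $v=0$.

\begin{lemma}\label{l:chamber}
The functions $\widehat K_\eps$ are bounded on compact subsets of $\Omega\times\{|v|\le1\}$, uniformly as $\eps\to0$.
\end{lemma}
\begin{proof}
We first show that, locally in $\Omega$,
\begin{equation}\label{rate}
\widehat K_\eps\le C|v|^{-a}\qquad\text{for some }a\in[0,2).
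\end{equation}
Let $(z_*,u_*)\in\Omega$ with $u_*\notin\Sigma$. Take subdifferentials relative to $[0,N]$. Then $z_*$ is interior to the interval $\partial g_0(\theta_*)+\sum r_j(u_*)\,\partial g_j(\theta_*)$. So we can choose supporting lines $\lambda_j^\pm$ of $g_j$ at $\theta_*$, for $0\le j\le n$, such that the functions $z^\pm(u)=(\lambda_0^\pm)'+\sum(\lambda_j^\pm)'r_j$ satisfy $z^-(u_*)<z_*<z^+(u_*)$. We may take each slope in the interior of $\partial g_j(\theta_*)$ whenever that interior is nonempty.

If the interior is empty and $j\geq1$, then $\lambda_j^\pm=0$ by the definition of a gap. In either case $\lambda_j^\pm$ is a strict minorant for $j\ge1$. Proposition \ref{p:bar}, together with \eqref{C0} where $\sigma<|z|$, gives $\widehat K_\eps\le C\sigma^{1-\kappa}$ on the graphs of $z^\pm$ near $u_*$. Convexity in $z$ extends the bound to the region between them. Subharmonicity in $u$ extends it across the points with $u\in\Sigma$. This proves \eqref{rate}.

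We now improve the exponent by an inequality of Chern--Levine--Nirenberg type \cite{CLN}. Write $K=\widehat K_\eps$, and let $\eta(x)$ be a cutoff function supported where \eqref{rate} holds. For each $v$, convexity in $z$ gives $|K_z|\le C|v|^{-a}$ on the support of $\eta$. Subharmonicity in $x$ bounds the integral of $T=\Delta_xK$ over this support by $C|v|^{-a}$. Since
\[
W=\partial_z(K_z\Delta_uK)-\mathrm{div}_u(K_z\N_uK_z),\qquad|\N_uK_z|\le T,
\]
integration by parts gives $\int\eta W\,dx\le C|v|^{-2a}$.

So the smooth function $f(v)=\int\eta K\,dx$ satisfies $-\Delta_vf\le C|v|^{-2a}$. As $2a<4$, Green's formula on the unit ball gives $f\le C|v|^{-a'}$ for any $a'\ge0$ with $a'>2a-2$. By the sub-mean value inequality in $x$ and the lower bound $K\ge K_0$, estimate \eqref{rate} holds with exponent $a'$ on a smaller set. We may take $2-a'=\min(2,\frac32(2-a))$, and finitely many steps reach $a=0$.
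\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, existence]
The function $K_\eps$ solves \eqref{maze} and \eqref{pos} for $\eps\le|v|\le1/\eps$. By \eqref{C0} and Theorem \ref{thm:int}, a subsequence converges smoothly on compact subsets of $\{v\ne0\}$ to a solution $K=K_0+U$ of \eqref{maze} and \eqref{pos}. It satisfies
\[
s\phi\le U\le s\phi^0+Cs^{1/2}.
\]
Lemma \ref{l:chamber} and Theorem \ref{thm:int} give assertion (2).

To verify (b), let $u\notin\Sigma$ and let $\theta$ attain the maximum defining $\phi(z,u)$. Then $z=\zeta_0+\sum\zeta_jr_j$ with $\zeta_j\in\partial g_j(\theta)$. Apply Proposition \ref{p:bar} to the corresponding supporting lines, those with $j\ge1$ being lowered by $\delta>0$. Letting $\eps\to0$ and then $v\to0$ gives $\limsup K/s\le\phi+\delta\sum r_j$. As $\delta$ is arbitrary and $U\ge s\phi$, (b) follows.

To verify (a), fix $(z_0,u_0,v_0)$ and let $\lambda(z)$ be a supporting line of $\phi^0$ at $z_0$. The function $U-s\lambda$ is superharmonic on $\{v\ne0\}$ and is at least $-Cs\sum r_j$. Averaging over the ball of radius $|v_0|/2$ about the point gives $U\ge s\phi^0-Cs^2$ there. Hence $|U-Nsz_+|\le C(s^{1/2}+s^2)$, which is (a).

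Finally, if $|v_0|\ge1$ then $|U-s\lambda|\le C|v_0|^{-1}$ on the same ball. Dilate the ball by $|v_0|^{-1}$ and multiply $U-s\lambda$ by $|v_0|^{-2}$. The resulting function $\widehat U=O(|v_0|^{-3})$ solves $\Delta\widehat U+\la\D\widehat U,\D\widehat U\ra=0$. By Theorem \ref{thm:int}, we may regard this as a linear elliptic equation with uniformly smooth coefficients. Schauder estimates give $\D K=\one+O(|v_0|^{-3})$ at the point, which is assertion (1).
\end{proof}

\section{Nonexistence of solutions}\label{s:non}

We now allow general $m,k\ge3$. Let $K$ be an asymptotically flat solution in the sense of Definition \ref{def:profile}; we assume neither symmetry nor \eqref{pos}. Fix $j\ge1$, translate so that $u_j=0$, and write $g=g_j$ and $r=r_j$.

\begin{prop}\label{p:comp}
Let $G$ be a smooth positive function on a closed interval $J\subset[0,N]$, with $G\ge g$ at the endpoints of $J$. Suppose that either
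\begin{enumerate}
\item $m=k=4$ and $G''<1$ on $J$; or
\item $m\le4\le k$ and $(m,k)\ne(4,4)$.
\end{enumerate}
Then $G\ge g$ on $J$.
\end{prop}
\begin{proof}
In both cases we can choose $\alpha>1$ and $\varrho\in(0,1)$ so that $\{|u|\le\varrho\}$ contains no other point of $\Sigma$, and
\begin{equation}\label{small}
(k-2)^2\alpha\,G''(\theta)\,|u|^{4-m}|v|^{k-4}<(m-2)^2\qquad\text{for }\theta\in J,\ \ 0<|u|,|v|\le\varrho .
\end{equation}

For fixed $x$ with $u\notin\Sigma$, the function $K-s\phi$ is superharmonic in $v\ne0$, and it is $o(s)$ by (b). On $\{|v|=1\}$ it is at least $\frac12z^2-C$, by (a) and $\phi\le Nz_++C$. The minimum principle, applied after adding a small multiple of $s$, gives
\[
K\ge\tfrac12z^2+s\phi-C\qquad\text{for }0<|v|\le1 .
\]
By (a) and admissibility, $K^*$ is smooth. Write $p=\theta s$. For any $\theta'\in[0,N]$ the last inequality gives
\[
K^*\le\tfrac12(\theta-\theta')^2s^2+s\,h(\theta',u)+C .
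\]
Take first $\theta'=\theta$, and then $\theta'$ a zero of $g$. For $\theta\in[0,N]$ and $0<|u|,|v|\le\varrho$ we obtain
\begin{equation}\label{AB}
K^*\le s\big(g(\theta)r+C\big),\qquad K^*\le\tfrac12N^2s^2+Cs .
\end{equation}

Let $c_0=N^2/(2\min G)$ and $\delta>0$. On the set
\[
D=\{\theta\in J,\ \ 0<|u|\le\varrho,\ \ 0<|v|\le\varrho,\ \ r\le c_0s\}
\]
consider
\[
Z=s\,r\Big(G(\theta)+\delta\log\frac{c_0s^\alpha}r\Big)+C_1s .
\]
The logarithm is at least $(\alpha-1)\log s\geq0$ on $D$. Take $C_1$ large, independently of $\delta$. The first bound in \eqref{AB} gives $K^*\le Z$ where $\theta\in\partial J$, where $|u|=\varrho$, and for all sufficiently large $s$. The second gives $K^*\le Z$ where $|v|=\varrho$ and where $r=c_0s$.

So if $K^*>Z$ somewhere in $D$, then $K^*-Z$ has an interior maximum. By \eqref{dual} we have $\D^*K^*\in\Gamma$ and $\Delta_uK^*+Q(\D^*K^*)=0$. Hence $\Delta_uZ+Q(\D^*Z)\ge0$ at the maximum. However, \eqref{barrier} and \eqref{small} give
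\[
\Delta_uZ+Q(\D^*Z)=\frac{\delta rs}{|u|^2}\Big(-(m-2)^2+(k-2)^2\alpha\,G''|u|^{4-m}|v|^{k-4}\Big)<0 .
\]
Thus $K^*\le Z$ on $D$. Letting $\delta\to0$, we get for all $z$
\[
\theta z-K(z,u,v)/s\le G(\theta)r+C_1\qquad\text{on }D .
\]
Let $v\to0$, use (b), and take the supremum over $z$. Since $h$ is convex in $\theta$, this gives $h(\theta,u)\le G(\theta)r+C_1$. Dividing by $r$ and letting $u\to0$, we conclude that $g\le G$ on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Let $\tau<1$. On a sufficiently short interval near any point of $\{g>0\}$, the parabola with second derivative $\tau$ which agrees with $g$ at the endpoints is positive. By Proposition \ref{p:comp} it lies above $g$. So $g-\frac\tau2\theta^2$ is locally convex on $\{g>0\}$. Letting $\tau\to1$ gives \eqref{excl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D3}]
If $g\not\equiv0$, choose an interval $J$ on which $g>0$. There is a smooth positive function $G$ on $J$ which exceeds $g$ at the endpoints and is smaller than $g$ at the midpoint. This contradicts Proposition \ref{p:comp}.
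\end{proof}

\section{The space of solutions}

Theorem \ref{thm:main} identifies the profiles that occur. The correspondence between brane configurations and geometries proposed in \cite{Lu,BHTW} also asks for uniqueness, which would require a comparison principle valid out to the infinite end of each spike.

\begin{question}
Does a profile satisfying \eqref{excl} determine its asymptotically flat solution uniquely? For a mohawk profile, is the scaling limit of this solution along the spike the corresponding solution of \cite{BCTW}?
\end{question}

Our profiles contain only semi-infinite M2-branes. For M2-branes suspended between two M5-branes, as in the super-maze of \cite{BHTW}, the functions $g_j$ are no longer convex and the harmonic graphs meet.

\begin{question}
What replaces \eqref{excl} for suspended M2-branes, and can such configurations be localized at all?
\end{question}

\end{document}
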